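\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dR}{\underline{d}_{\mathbf{Rect}}}
\newcommand{\dT}{\underline{d}_{\mathbf{Tab}}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title[A sharp Erd\H{o}s--Pl\"unnecke inequality]{A sharp form of the Erd\H{o}s--Pl\"unnecke inequality and the rectangular density of planar sumsets}
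\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a new lower bound for the Schnirelmann density and the lower asymptotic density of $A+jB$, where $B$ is a basis of order $k$. It implies that adding $jB$ multiplies the odds $\alpha/(1-\alpha)$ of a set of density $\alpha$ by at least $\big(\frac{k+1+j}{k+1-j}\big)^2$, and this factor is attained whenever $k+1-j$ is even. In particular, the best constant $c$ in Erd\H{o}s's inequality $\sigma(A+B)\geq\alpha+c\,\alpha(1-\alpha)/k$ tends to $4$ as $k\to\infty$, whereas Pl\"unnecke's inequality gives $c=1$. The bound holds for tableau densities in every dimension. We deduce that Bulinski's conjectural Pl\"unnecke inequality for the lower rectangular density in $\bN^2$ holds for all asymptotic bases with $k+1$ in place of $k$, and holds as stated once $k$ is large in terms of the density of $A$.
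\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\bN=\{0,1,2,\ldots\}$. We write $A+B$ for the set of sums $a+b$ with $a\in A$ and $b\in B$, and $kB$ for the sum of $k$ copies of $B$. The \textit{Schnirelmann density} and the \textit{lower asymptotic density} of $A\subset\bN$ are
$$\sigma(A)=\inf_{n\in\bN}\frac{|A\cap[0,n]|}{n+1}\qquad\text{and}\qquad\underline{d}(A)=\liminf_{n\to\infty}\frac{|A\cap[0,n]|}{n+1}.$$
(Our results on $\sigma$ imply those for the traditional definition, which counts in $[1,n]$: shift $A$ by one.) A set $B$ is a \textit{basis of order $k$} if $kB=\bN$. Erd\H{o}s \cite{Erdos} discovered that adding a basis, however thin, raises the density. If $\sigma(A)=\alpha$ and $B$ is a basis of order $k$, then
\begin{equation}\label{erdos}
\sigma(A+B)\geq\alpha+c\,\frac{\alpha(1-\alpha)}{k}
\end{equation}
with $c=\frac12$. Several authors refined this estimate (see \cite[Chapter I]{HR}) before Pl\"unnecke introduced his graph-theoretic method.

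\begin{thm}[Pl\"unnecke \cite{Plunnecke}; Ruzsa \cite{Ruzsa} and Jin \cite{Jin} for $\underline d$]\label{thm: plunnecke}
If $A,B\subset\bN$ and $0\in B$, then
$$\sigma(A+B)\geq\sigma(A)^{1-1/k}\sigma(kB)^{1/k},$$
and the same holds with $\underline d$ in place of $\sigma$.
\end{thm}

This yields (\ref{erdos}) with $c=1$, and letting $\alpha\to1$ shows that it yields no larger $c$. Later work has carried Pl\"unnecke's bound to Banach densities and to other groups \cite{Jin,BF,BulF}. Our first aim is to strengthen the bound itself, far enough to find the asymptotically best constant in (\ref{erdos}).

\subsection{Lower densities in $\bN^d$}

Order $\bN^d$ coordinatewise. A \textit{box} is a set $\{x\in\bN^d : x\leq z\}$, and a \textit{tableau} is a non-empty finite union of boxes. An \textit{$(L,n)$-tableau} is a union of at most $L$ boxes, all of whose sides contain at least $n$ points. For $A\subset\bN^d$, let $\sigma(A)$ be the infimum of $|A\cap T|/|T|$ over all tableaux $T$, a density that goes back to Kvarda \cite{Kvarda}. Following Bulinski \cite{Bulinski}, put
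$$\underline d_{\mathbf{Tab}(L)}(A)=\lim_{n\to\infty}\ \inf\left\{\frac{|A\cap T|}{|T|} : T\text{ is an $(L,n)$-tableau}\right\},$$
and define the lower \textit{rectangular} and \textit{tableau} densities by $\dR=\underline d_{\mathbf{Tab}(1)}$ and $\dT=\inf_L\underline d_{\mathbf{Tab}(L)}$. Both equal $\underline d$ when $d=1$. We call $B\subset\bN^d$ a \textit{basis of order $k$} if $kB=\bN^d$, and an \textit{asymptotic basis of order $k$} if $0\in B$ and $\dR(kB)=1$.

Bulinski proved Pl\"unnecke's inequality for $\dT$ in $\bN^2$ and asked about the more natural density $\dR$.

\begin{question}[{\cite[Question 1.6]{Bulinski}}]\label{question}
If $A,B\subset\bN^2$, $0\in B$ and $0<j<k$, is it true that
$$\dR(A+jB)\geq\dR(A)^{1-j/k}\,\dR(kB)^{j/k}\,?$$
\end{question}

He obtained this when $\dT(A)=\dR(A)$, and in general with an extra factor $(1+j)^{-2}$ on the right. The difficulty is that a set which is dense in every box can be sparser on a tableau. Applying Pl\"unnecke's inequality separately to the sparse and the dense parts then loses a constant factor, by concavity. Our second aim is to show that the strengthened inequality makes up for this loss.

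\subsection{Statements of main results and applications}

For $q>0$ let $W_q(x)=(q^x-1)/(q-1)$, with $W_1(x)=x$. For $0<t<1$ and $0\leq\alpha\leq1$ define
\begin{equation}\label{def Phi}
\Phi_t(\alpha)=\inf_{q>0}\big(q^t\alpha+W_q(t)\big).
\end{equation}
If $W_q(x)=\alpha$, then the expression in brackets is $W_q(x+t)$. So $\Phi_t$ records how little an initial segment of $[0,1]$ can grow, under an exponential weight, when it is lengthened by $t$.

\begin{thm}\label{thm: main}
Let $A,B\subset\bN^d$ with $0\in B$, and let $1\leq j\leq k$. If $\alpha=\sigma(A)$ and $\beta=\sigma(kB)$ satisfy $0<\alpha\leq\beta$, then
$$\sigma(A+jB)\geq\beta\,\Phi_{j/(k+1)}(\alpha/\beta).$$
\end{thm}

\begin{thm}\label{thm: asymptotic}
Let $A\subset\bN^d$, let $B\subset\bN^d$ be an asymptotic basis of order $k$, and let $1\leq j\leq k$. Then
$$\dT(A+jB)\geq\Phi_{j/(k+1)}\big(\dT(A)\big).$$
\end{thm}

The following consequence is explicit and, as Example~\ref{eg: sharp} shows, sharp.

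\begin{corol}\label{cor: odds}
Let $1\leq j\leq k$. Let $\alpha$ and $\gamma$ be the densities of $A$ and $A+jB$, where either $B$ is a basis of order $k$ and the density is $\sigma$, or $B$ is an asymptotic basis of order $k$ and the density is $\dT$. If $\gamma<1$, then
\begin{equation}\label{odds}
\frac{\gamma}{1-\gamma}\geq\left(\frac{k+1+j}{k+1-j}\right)^2\frac{\alpha}{1-\alpha}.
\end{equation}
For $j=1$ we always have
\begin{equation}\label{four}
\gamma\geq\alpha+\frac{4\,\alpha(1-\alpha)}{k+4}.
\end{equation}
The best constant $c_k$ in (\ref{erdos}), for $\sigma$ or for $\underline d$, satisfies $\frac{4k}{k+4}\leq c_k<4$.
\end{corol}

For instance, a basis of large order $k$ raises the density $\frac12$ by at least $(1-o(1))/k$, and this is best possible. Theorem~\ref{thm: plunnecke} gives about $0.35/k$. For any fixed $\alpha\in(0,1)$ and $j=1$, our bound is stronger than Pl\"unnecke's for all large $k$ (Remark~\ref{rem: compare}). It does not replace Pl\"unnecke's bound, which remains better when $k$ is fixed and $\alpha\to0$.

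For the rectangular density we obtain the following.

\begin{thm}\label{thm: planar}
Let $A\subset\bN^2$ with $\alpha=\dR(A)>0$, let $B\subset\bN^2$ be an asymptotic basis of order $k$, and let $0<j<k$. Then
\begin{equation}\label{planar k+1}
\dR(A+jB)\geq\alpha^{1-j/(k+1)}.
\end{equation}
Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{planar k}
\dR(A+jB)\geq\alpha^{1-j/k}
\end{equation}
in each of the following cases:
\begin{enumerate}[label=(\textbf{\alph*})]
\item\label{case a} $\alpha>7/8$;
\item\label{case b} $j\leq k/2$ and $k\geq C\log(2/\alpha)$;
\item\label{case c} $k\geq C\alpha^{-4}\log(2/\alpha)$.
\end{enumerate}
\end{thm}

Thus for every set $A\subset\bN^2$, Question~\ref{question} has a positive answer for all asymptotic bases of sufficiently large order, and all $j$. We do not settle the question in full. We leave open the case $\dR(kB)<1$, and the passage from $k+1$ to $k$ when $k$ is small in terms of $\alpha$.

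\subsection{Example: periodic sets}

\begin{eg}\label{eg: sharp}
Let $B$ consist of the $n\in\bN$ that are congruent to $0$ or $1$ modulo $k+1$. This is a basis of order $k$. For $1\leq a\leq k+1-j$, let $A$ consist of the $n\in\bN$ with residue in $\{0,\ldots,a-1\}$. For both $\sigma$ and $\underline d$ we have
$$\alpha=\frac{a}{k+1},\qquad\gamma=\frac{a+j}{k+1}.$$
If $k+1-j$ is even and $a=(k+1-j)/2$, then equality holds in (\ref{odds}), and hence in Theorems~\ref{thm: main} and~\ref{thm: asymptotic}. Taking $j=1$ and $a=\lceil k/2\rceil$ gives $c_k\leq4k/(k+1)$ for odd $k$, and $c_k\leq4(k+1)/(k+2)$ for even $k$.
\end{eg}

\subsection{A remark about the method}

Exponential weights on an interval are known to be extremal for the isoperimetric problem for log-concave measures with support of bounded diameter; see Montenegro \cite{Montenegro} and Milman \cite{Milman}. Inequality (\ref{odds}) is an additive counterpart of Lov\'asz's cross-ratio inequality for convex bodies \cite{Lovasz}. Our proof is modelled on Gromov's proof of the L\'evy--Gromov inequality \cite{Gromov}, in which an extremal set is shown to have constant mean curvature and the volumes of tubes around its boundary are then estimated. Here the tube estimates come from the inequalities of Pl\"unnecke and Petridis \cite{Petridis}.

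The obstacle is that a finite set has no infinitesimal variations. We therefore minimize over real-valued Lipschitz functions instead of sets. The first-order conditions then produce a single expansion ratio $\lambda$ which governs all the level sets, with no error term. The maximizing potential used in Section~\ref{sec: asymptotic} is borrowed from $L^1$ optimal transport, as in Klartag's needle decomposition \cite{Klartag}.

\subsection{Organization of the paper}

Section~\ref{sec: graphs} collects the expansion inequalities that we need, and Section~\ref{sec: Phi} contains the estimates for $\Phi_t$. In Section~\ref{sec: main} we prove a general inequality for ordered graphs and deduce Theorem~\ref{thm: main}. Section~\ref{sec: layers} extends it to sets of varying density. Theorem~\ref{thm: asymptotic} and Corollary~\ref{cor: odds} are proved in Section~\ref{sec: asymptotic}, and Theorem~\ref{thm: planar} in Section~\ref{sec: planar}. Section~\ref{sec: questions} lists some open problems.

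\section{Pl\"unnecke inequalities for additive graphs}\label{sec: graphs}

\begin{mydef}
An \textit{additive graph} is a finite directed graph whose vertex set lies in $\bZ^d$ and which has the following property: whenever $x\to x+b\to x+b+c$ is a path, so is $x\to x+c\to x+b+c$. It is \textit{graded} if its vertex set is partitioned into levels $V_i$, $i\in\bZ$, and each edge goes from some $V_i$ to $V_{i+1}$.
\end{mydef}

Reversing all edges preserves additivity. We write $\im^iX$ for the set of endpoints of paths of length $i$ that start in $X$, and $\im^{-i}X$ for the corresponding set in the reversed graph. A graded additive graph is commutative in Pl\"unnecke's sense, so his theorem on magnification ratios applies.

\begin{thm}[Pl\"unnecke \cite{Plunnecke}; see \cite{Ruzsa}]\label{thm: magnification}
Suppose that, in a graded additive graph, $|\im^jX|\geq\lambda^j|X|$ for all $X\subset V_0$. Then $|\im^iX|\geq\lambda^i|X|$ for all $X\subset V_0$ and $0\leq i\leq j$.
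\end{thm}

We say that a level \textit{expands by $\lambda$} if $|\im X|\geq\lambda|X|$ for each of its subsets $X$. The next lemma says that this property passes to the preceding level. The proof is that of Petridis \cite{Petridis}.

\begin{lemma}\label{lem: propagate}
Suppose that, in a graded additive graph, $V_1$ expands by $\lambda$ and every vertex of $V_0$ has an outgoing edge. Then $V_0$ expands by $\lambda$.
\end{lemma}

\textbf{Proof:} We may assume $V_0\neq\emptyset$. Choose a non-empty $X\subset V_0$ minimizing $K=|\im X|/|X|$. Since $\im X\neq\emptyset$, it suffices to show that $|\im^2X|\leq K|\im X|$.

List the differences $y-x$ of all edges $x\to y$ as $b_1,\ldots,b_m$. Let $X_i$ be the set of $x\in X$ such that $x\to x+b_i$ is an edge and $x+b_i$ is not the endpoint of an edge from $X$ with difference $b_l$, $l<i$. Then $\sum_i|X_i|=|\im X|$.

Given $z\in\im^2X$, take the least $i$ such that $y=z-b_i$ lies in $\im X$ and $y\to z$ is an edge. We claim that every $x\in X$ with $x\to y$ lies in $X_i$. By additivity, $x\to x+b_i\to z$ is a path. If $x\notin X_i$, there is a path $x'\to x'+b_l\to z$ with $x'\in X$ and $l<i$. Then $x'\to z-b_l\to z$ is a path, contrary to the choice of $i$.

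Hence $y\in\im X\setminus\im(X\setminus X_i)$. This set has at most $K|X|-K|X\setminus X_i|=K|X_i|$ elements, and summing over $i$ completes the proof. $\blacksquare$

\section{Estimates for $\Phi_t$}\label{sec: Phi}

As an infimum of increasing affine functions, $\Phi_t$ is non-decreasing, concave and upper semicontinuous on $[0,1]$. It is therefore continuous. Letting $q\to\infty$ and $q\to0$ shows that $\Phi_t(0)=0$ and $\Phi_t(1)=1$.

\begin{lemma}\label{lem: mobius}
Let $R=\big(\frac{1+t}{1-t}\big)^2$. Then $\displaystyle\Phi_t(\alpha)\geq\frac{R\alpha}{1+(R-1)\alpha}$.
\end{lemma}

\textbf{Proof:} Assume $0<\alpha<1$. Fix $q=e^{2h}$, write $\alpha=W_q(x)$ with $0<x<1$, and put $\gamma=q^t\alpha+W_q(t)=W_q(x+t)$. If $x+t\geq1$, then $\gamma\geq1$. Otherwise let $z=1-x-t$ and $S(u)=\sinh(u)/u$. A direct calculation gives
$$\frac{\gamma-\alpha}{\alpha(1-\gamma)}=\frac{t}{xz}\cdot\frac{S(ht)S(h)}{S(hx)S(hz)}.$$
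The function $\log S$ is even and convex, and vanishes at $0$. So $S(ht)\geq1$ and $S(hx)S(hz)\leq S(h)$. The right-hand side is thus at least $t/(xz)\geq4t/(1-t)^2=R-1$, which rearranges to the required bound for $\gamma$. $\blacksquare$

\medskip

For $0<s<1$ put $p=1/(1-s)$ and
$$N_s(r)=\big(1-(1-r)^p\big)^{1/p},\qquad c_s(\mu)=(1+\mu^{1/s})^s-\mu.$$
The exponents $p$ and $1/s$ are conjugate. H\"older's inequality for the vectors $(N_s(r),1-r)$ and $(1,\mu)$ gives
\begin{equation}\label{holder}
N_s(r)\leq\mu r+c_s(\mu)\qquad(0\leq r\leq1,\ \mu\geq0),
\end{equation}
with equality when $r>0$ and $\mu=\big((1-r)/N_s(r)\big)^{p-1}$.

\begin{lemma}\label{lem: norm}
We have $\Phi_t\geq N_t$. If $s=(1+\eta)t<1$ with $0<\eta\leq1$, then
$$\Phi_t\geq N_s-2s\exp\left(-\frac{(1-s)^2}{18\eta}\right).$$
\end{lemma}

\textbf{Proof:} Note that $W_q(1+t)=q^t+W_q(t)$. By (\ref{holder}) with $\mu=q^t$, we have $\Phi_t\geq N_s-\sup_q\Delta(q)$, where
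$$\Delta(q)=(1+q^{t/s})^s-W_q(1+t).$$
Since $\Delta(1/q)=q^{-t}\Delta(q)$, it suffices to bound $q^{-t}\Delta(q)$ for $q=e^{-y}<1$. Put $x=q^{t/s}\in[q,1]$. By Jensen's inequality and Taylor's theorem respectively,
\begin{align*}
W_q(1+t)-1&=\frac{tq}{1-q}\int_q^1u^{t-1}\,du\geq tq\left(1+\frac{(1-t)(1-q)}{2}\right),\\
(1+x)^s-1&\leq sx\left(1-\frac{(1-s)x}{8}\right)\leq sx\left(1+\frac{(1-s)q}{8}\right)^{-1}.
\end{align*}
So $\Delta(q)\leq0$ whenever $sx/(tq)\leq1+(1-s)/8$. This always holds if $s=t$.

In general $sx/(tq)\leq e^{\eta(1+y)}$, so $\Delta(q)\leq0$ if $\eta(1+y)\leq(1-s)/9$. For larger $y$ we use $t/s\geq\frac12$ to get
$$q^{-t}\Delta(q)\leq sq^{-t}x\leq se^{-y(1-s)/2}\leq se^{1/2}\exp\left(-\frac{(1-s)^2}{18\eta}\right).\qquad\blacksquare$$

\begin{remark}\label{rem: compare}
For fixed $\alpha\in(0,1)$ and $t\to0$ we have
$$N_t(\alpha)=\alpha+t\left(\alpha\log\tfrac1\alpha+(1-\alpha)\log\tfrac1{1-\alpha}\right)+O(t^2).$$
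Hence $\Phi_{1/(k+1)}(\alpha)>\alpha^{1-1/k}$ for all large $k$. On the other hand, the choice $q=1/\alpha$ in (\ref{def Phi}) shows that $\Phi_t(\alpha)\leq2\alpha^{1-t}$.
\end{remark}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

From now on we fix integers $1\leq j\leq k$ and write $t=j/(k+1)$ and $\Phi=\Phi_t$. A \textit{down-set} of a partially ordered set is a subset that contains everything below each of its elements. An \textit{up-set} is the complement of a down-set. We write $f(D)=\sum_{x\in D}f(x)$.

\begin{mydef}
Let $0<\beta\leq1$. A \textit{$(k,\beta)$-graph} is an additive graph, together with a partial order $\preceq$ on its vertex set $V$, such that
\begin{enumerate}[label=(\textbf{G\arabic*})]
\item\label{G1} $x\preceq y$ for every edge $x\to y$;
\item\label{G2} if $x\in V$ and $D$ is a down-set of $\{z\in V: z\succeq x\}$, then at least $\beta|D|$ vertices of $D$ can be reached from $x$ by a path of length at most $k$.
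\end{enumerate}
For $A\subset V$, let $A^{(j)}$ be the set of vertices that can be reached from $A$ by a path of length at most $j$.
\end{mydef}

A difference of two down-sets contains everything that lies between two of its elements. By \ref{G1} it contains every path joining two of its vertices, so it induces a $(k,\beta)$-graph.

\begin{thm}\label{thm: graph}
Let $V$ be the vertex set of a $(k,\beta)$-graph and let $0\leq\alpha\leq\beta$. If $A\subset V$ satisfies $|A\cap D|\geq\alpha|D|$ for every down-set $D$, then
$$|A^{(j)}|\geq\beta\,\Phi(\alpha/\beta)\,|V|.$$
\end{thm}

\textbf{Proof:} Call $v:V\to\bR$ \textit{admissible} if $v(y)\leq v(x)+1$ for every edge $x\to y$. Call the edge \textit{tight} if equality holds. Let $\chi(u)$ be $1$ for $u\leq0$, $1-u$ for $0\leq u\leq1$, and $0$ for $u\geq1$. Define
$$\cV(v)=\sum_{x\in V}\chi(v(x)),\qquad\cE(v)=\sum_{x\in V}\chi(v(x)-j),\qquad\alpha(v)=\min_D\frac1{|D|}\sum_{x\in D}\chi(v(x)),$$
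where $D$ runs over the non-empty down-sets.

The function $G(r)=\beta\Phi(\min(r/\beta,1))$ is continuous and non-decreasing on $[0,1]$. It is therefore a uniform limit of continuously differentiable functions $F\leq G$ with $F'>0$. Fix such an $F$. We shall prove that
\begin{equation}\label{claim}
\cE(v)\geq|V|\,F(\alpha(v))
\end{equation}
for every non-empty $(k,\beta)$-graph and every admissible $v$. This suffices: if $v(x)$ is the minimum of $k+1$ and the directed distance from $A$ to $x$, then $v$ is admissible, $\alpha(v)\geq\alpha$ and $\cE(v)=|A^{(j)}|$.

\medskip
\underline{\textbf{Step 1:} An extremal counterexample.} Suppose that (\ref{claim}) fails, and take a graph with $|V|$ minimal for which it does. Truncating an admissible function to the range $[-k,k+1]$ preserves admissibility, $\cE$ and $\alpha$. Among the admissible functions with values in this range, choose $v$ minimizing
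$$J(v)=\cE(v)-|V|\,F(\alpha(v)).$$
Among the minimizers, choose one maximizing $\sum_x|v(x)-\frac12|$. This is possible by compactness, and $J(v)<0$. Since $F(0)\leq0$, $F\leq\beta$ and $\cE(v)\geq\cV(v)\geq\alpha(v)|V|$, we have $0<\alpha(v)<\beta$.

The minimum defining $\alpha(v)$ is attained only at $D=V$. For suppose that it is attained at some $D\neq V$. Then the restrictions of $v$ to $D$ and to $V\setminus D$ both have $\alpha(\cdot)\geq\alpha(v)$. They satisfy (\ref{claim}) by the minimality of $|V|$, and adding the two inequalities gives $J(v)\geq0$, a contradiction. Consequently
\begin{equation}\label{local}
\alpha(v')=\cV(v')/|V|\qquad\text{for all $v'$ sufficiently close to $v$.}
\end{equation}
It also follows that $\chi\circ v$ has mean at most $\alpha(v)<\beta$ on every non-empty up-set. If $v(x)=-k$ for some $x$, then \ref{G2} would show that this mean is at least $\beta$ on $\{z:z\succeq x\}$. Hence $v>-k$ everywhere.

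We next observe that
\begin{enumerate}[label=(\textbf{\roman*})]
\item\label{out} every vertex with $v\leq0$ has an outgoing tight edge;
\item\label{in} every vertex with $j+1\leq v<k+1$ has an incoming tight edge.
\end{enumerate}
Otherwise we could slightly decrease, respectively increase, the value of $v$ at that vertex. This would leave $J$ unchanged and increase $\sum_x|v(x)-\frac12|$.

\medskip
\underline{\textbf{Step 2:} First-order conditions.} The tight edges form an additive graph. Indeed, if $x\to x+b\to x+b+c$ is a tight path, then $v$ increases by $2$ along the path $x\to x+c\to x+b+c$, so both of its edges are tight. For the rest of the proof, $\im$ refers to this graph. Put
$$\mu=F'(\alpha(v)),\qquad\lambda=\mu^{1/j},\qquad q=\lambda^{k+1},$$
so that $\mu=q^t$.

Let $0<\theta\leq1$ and $X\subset\{v=\theta\}$, and let $U=\bigcup_{i\geq0}\im^iX$. No tight edge leaves $U$, so $v-\epsilon1_U$ is admissible for small $\epsilon>0$. Passing to this function increases $\cV$ by $\epsilon|X|$ and $\cE$ by $\epsilon|\im^jX|$. By (\ref{local}) and the minimality of $J(v)$,
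\begin{equation}\label{forward}
|\im^jX|\geq\mu|X|\qquad(X\subset\{v=\theta\},\ 0<\theta\leq1).
\end{equation}
Similarly, let $0\leq\theta<1$ and $Y\subset\{v=\theta+j\}$. Increasing $v$ by $\epsilon$ on $\bigcup_{i\geq0}\im^{-i}Y$ preserves admissibility. It decreases $\cE$ by $\epsilon|Y|$ and $\cV$ by $\epsilon|\im^{-j}Y|$. Hence
\begin{equation}\label{backward}
|\im^{-j}Y|\geq\mu^{-1}|Y|\qquad(Y\subset\{v=\theta+j\},\ 0\leq\theta<1).
\end{equation}

\medskip
\underline{\textbf{Step 3:} Expansion of the level sets.} Fix $0\leq\theta<1$, and let $V_i=\{v=\theta+i\}$ and $n_i=|V_i|$ for $i\in\bZ$. With the tight edges, these sets are the levels of a graded additive graph. We claim that
\begin{align}
|\im^iX|&\geq\lambda^i|X|&&(X\subset V_l,\ l\leq0,\ 0\leq i\leq j-l),\label{exp1}\\
|\im^{-1}Y|&\geq\lambda^{-1}|Y|&&(Y\subset V_l,\ j\leq l\leq k).\label{exp2}
\end{align}

If $\theta>0$, the case $l=0$ of (\ref{exp1}) follows from (\ref{forward}) and Theorem~\ref{thm: magnification}. If $\theta=0$, the same argument gives $|\im^iX|\geq\lambda^i|X|$ for $X\subset V_1$ and $i\leq j$. Then $V_0$ expands by $\lambda$, by \ref{out} and Lemma~\ref{lem: propagate}, and the case $l=0$ follows again. Repeated use of \ref{out} and Lemma~\ref{lem: propagate} now shows that every $V_l$ with $l<0$ expands by $\lambda$. This proves (\ref{exp1}).

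For (\ref{exp2}) we work in the reversed graph. The case $l=j$ follows from (\ref{backward}) and Theorem~\ref{thm: magnification}. The remaining cases follow by induction from \ref{in} and Lemma~\ref{lem: propagate}.

Taking $X=V_0$ in (\ref{exp1}) and $Y=V_j$ in (\ref{backward}) gives $n_j=\mu n_0$. Put
$$M=n_0+\cdots+n_{j-1},\qquad N=\sum_{i<0}n_i.$$
The contribution of $\bigcup_iV_i$ to $\cE(v)-\mu\cV(v)$ is then
\begin{equation}\label{contribution}
\big(N+M+(1-\theta)n_j\big)-\mu\big(N+(1-\theta)n_0\big)=M-(\mu-1)N.
\end{equation}

\medskip
\underline{\textbf{Step 4:} Vertices with no long tight path.} Let $Z$ be the set of vertices with $v<k+1$ that are not the endpoint of a tight path of length $k+1$. We estimate $|Z|$ from both sides.

Keep the notation of Step 3. The set $Z\cap V_i$ is empty for $i>k$. For $i<j$, (\ref{exp1}) gives
$$|Z\cap V_i|=n_i-|\im^{k+1}V_{i-k-1}|\leq n_i-qn_{i-k-1}.$$
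For $j\leq i\leq k$, the subsets $\im^{-(i-j)}(Z\cap V_i)$ and $\im^{k+1-i+j}V_{i-k-1}$ of $V_j$ are disjoint, by the definition of $Z$. By (\ref{exp2}) and (\ref{exp1}),
$$\lambda^{j-i}|Z\cap V_i|+\lambda^{k+1-i+j}n_{i-k-1}\leq n_j=\lambda^jn_0,$$
that is, $|Z\cap V_i|\leq\lambda^in_0-qn_{i-k-1}$.

Let $S_m=1+\lambda+\cdots+\lambda^{m-1}$. We have $M\geq S_jn_0$ by (\ref{exp1}). Also $q-1=(\lambda-1)S_{k+1}$ and $\mu-1=(\lambda-1)S_j$. Summing the bounds above over $i\leq k$ therefore gives
$$\sum_i|Z\cap V_i|\leq N+M+(S_{k+1}-S_j)n_0-qN\leq\frac{S_{k+1}}{S_j}\big(M-(\mu-1)N\big).$$
Now $S_j/S_{k+1}=W_q(t)$. Using (\ref{contribution}) and summing over the finitely many $\theta$ that occur, we obtain
\begin{equation}\label{upper Z}
\cE(v)-\mu\cV(v)\geq W_q(t)\,|Z|.
\end{equation}

For the lower bound, list the vertices as $x_1,x_2,\ldots$ in order of increasing $v$. Let $D_i$ be the set of $z$ for which $x_i$ is the first vertex in the list with $x_i\preceq z$. These sets partition $V$, and $D_i$ is a down-set of $\{z:z\succeq x_i\}$. For $z\in D_i$ we have
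$$v(x_i)=\min_{x\preceq z}v(x)<1,$$
the inequality holding because $\alpha(v)>0$. If $z\in D_i$ can be reached from $x_i$ in at most $k$ steps, then $v(z)\leq v(x_i)+k<k+1$. A tight path of length $k+1$ ending at $z$ would start at some $x\preceq z$ with $v(x)<v(x_i)$, which is impossible. So $z\in Z$, and \ref{G2} yields $|Z|\geq\beta|V|$.

Substituting this into (\ref{upper Z}) and using (\ref{local}) and (\ref{def Phi}), we conclude that
$$\frac{\cE(v)}{|V|}\geq q^t\alpha(v)+\beta W_q(t)\geq\beta\,\Phi(\alpha(v)/\beta)\geq F(\alpha(v)).$$
This contradicts $J(v)<0$. $\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm: main}:} Let $T$ be a tableau. The \textit{graph of $B$ on $T$} has vertex set $T$ and an edge $x\to y$ whenever $y-x\in B\setminus\{0\}$. It is additive, and it satisfies \ref{G1} for the coordinatewise order. If $D$ is a non-empty down-set of $\{z\in T:z\geq x\}$, then $D-x$ is a tableau. So at least $\beta|D|$ points of $D$ lie in $x+kB$, and each of them is joined to $x$ by a path in $T$ of length at most $k$. Thus \ref{G2} holds. Since $(A\cap T)^{(j)}\subset(A+jB)\cap T$, the result follows from Theorem~\ref{thm: graph}. $\blacksquare$

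\section{Layers}\label{sec: layers}

To treat sets whose density varies from place to place, we use the following standard decomposition. It is the isotonic regression of a function, and it plays the part of the trimming lemma of \cite{Bulinski}.

\begin{lemma}\label{lem: layers}
Let $V$ be a finite partially ordered set and let $a:V\to[0,1]$. There is a partition of $V$ into \textit{layers} $L_1,\ldots,L_m$ such that
\begin{enumerate}[label=(\textbf{\roman*})]
\item each $L_1\cup\cdots\cup L_i$ is a down-set;
\item the means $\rho_i=a(L_i)/|L_i|$ are increasing in $i$;
\item $a(D)\geq\rho_i|D|$ for every down-set $D$ of $L_i$.
\end{enumerate}
\end{lemma}

\textbf{Proof:} Let $L_1$ be a non-empty down-set on which the mean of $a$ is least, and repeat in $V\setminus L_1$. We have $\rho_i\leq\rho_{i+1}$ because $L_i\cup L_{i+1}$ was a candidate for $L_i$. $\blacksquare$

\medskip

The \textit{layer function} $\rho$ of $a$ takes the value $\rho_i$ on $L_i$. It is non-decreasing on $V$, and $\rho(D)\leq a(D)$ for every down-set $D$, with equality for $D=V$.

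\begin{corol}\label{cor: variable}
Let $V$ be the vertex set of a $(k,1)$-graph and let $A\subset V$. Suppose that $r:V\to\bR$ satisfies $r(D)\leq|A\cap D|$ for every down-set $D$. If $F:\bR\to\bR$ is concave and non-decreasing, and $F\leq\Phi$ on $[0,1]$, then
$$|A^{(j)}|\geq\sum_{x\in V}F(r(x)).$$
\end{corol}

\textbf{Proof:} Applying Theorem~\ref{thm: graph} to each layer of $1_A$ gives
\begin{equation}\label{layer bound}
|A^{(j)}|\geq\sum_{x\in V}\Phi(\rho(x))\geq\sum_{x\in V}F(\rho(x)).
\end{equation}
Let $\mu_i$ be the right derivative of $F$ at $\rho_i$, so that $\mu_1\geq\cdots\geq\mu_m\geq0$. By concavity,
$$\sum_xF(r(x))-\sum_xF(\rho(x))\leq\sum_i\mu_i\big(r(L_i)-|A\cap L_i|\big).$$
The right-hand side is at most $0$ by partial summation. $\blacksquare$

\section{Approximating tableaux and the proof of Theorem~\ref{thm: asymptotic}}\label{sec: asymptotic}

An asymptotic basis need not satisfy \ref{G2} on small sets. We shall instead find a $(k,1)$-graph inside the graph of $B$ that contains almost all the vertices. We begin with a grid approximation of the kind used in \cite[Section 5]{Bulinski}.

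\begin{lemma}\label{lem: grid}
Let $L\geq1$ and $\eta>0$.
\begin{enumerate}[label=(\textbf{\alph*})]
\item\label{grid a} Let $0\leq\alpha'<\dT(A)$. If $n$ is large and $T$ is an $(L,n)$-tableau, then $|A\cap D|\geq\alpha'|D|-\eta|T|$ for every tableau $D\subset T$.
\item\label{grid b} Let $B$ be an asymptotic basis of order $k$. If $n$ is large and $T$ is an $(L,n)$-tableau, then for every $X\subset T$, all but at most $\eta|T|$ of the points of $T$ that lie above a point of $X$ belong to $X+kB$.
\end{enumerate}
\end{lemma}

\textbf{Proof:} Choose an integer $Q\geq2^{d+1}dL/\eta$. Divide each of the boxes making up $T$ into $Q^d$ cells, by cutting each side into $Q$ intervals whose lengths differ by at most one. Each cell has at most $(2/Q)^d|T|$ points.

Let $U$ be an up-set of $T$. Call a cell a \textit{border cell} if it meets $U$, while the cell of the same box that precedes it in the direction $(1,\ldots,1)$ misses $U$ or does not exist. If a cell meets $U$, then all later cells on its diagonal lie inside $U$. So each diagonal has at most one border cell. A box has at most $dQ^{d-1}$ diagonals, and hence the border cells cover at most $\eta|T|/2$ points.

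For \ref{grid a}, let $U=T\setminus D$ and let $D'$ be the union of the cells contained in $D$. Then $D\setminus D'$ is covered by border cells. The set $D'$ is empty or is an $(LQ^d,\lfloor n/Q\rfloor)$-tableau, so $|A\cap D'|\geq\alpha'|D'|$ when $n$ is large.

For \ref{grid b}, let $U$ be the set of points of $T$ above a point of $X$. Select one point of $X$ from each cell that meets $X$. A point $z\in U$ outside the border cells lies above some selected point $x$, and it belongs to $X+kB$ unless $z-x\in T\setminus kB$. There are at most $LQ^d|T\setminus kB|$ such exceptions, which is at most $\eta|T|/2$ when $n$ is large. $\blacksquare$

\begin{prop}\label{prop: transfer}
Let $B\subset\bN^d$ be an asymptotic basis of order $k$, and let $L\geq1$ and $\epsilon>0$. There are $\eta>0$ and $n$ with the following property. Suppose that $T$ is an $(L,n)$-tableau, and that $A\subset\bN^d$ and $r:T\to[0,1]$ satisfy
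$$r(D)\leq|A\cap D|+\eta|T|\qquad\text{for every tableau }D\subset T.$$
Then
$$|(A+jB)\cap T|\geq\sum_{x\in T}\Phi(r(x))-\epsilon|T|.$$
\end{prop}

\textbf{Proof:} Choose $M\geq1$ with $\Phi(1/M)\leq\epsilon/4$, and put $\xi=\epsilon/(4M)$. Next choose a large integer $H$, and then a small $\eta>0$, so that
\begin{equation}\label{parameters}
H\eta+\frac{2\eta+k/H}{\xi}\leq\frac\epsilon2.
\end{equation}
Take $n$ as in Lemma~\ref{lem: grid}\ref{grid b}. Among the functions $u:T\to\{0,1,\ldots,H\}$ that are admissible for the graph of $B$ on $T$, choose one maximizing
$$\Lambda(u)=\sum_{x\in T}\big(r(x)-\xi-1_A(x)\big)u(x).$$
Comparison with the zero function shows that $\Lambda(u)\geq0$.

Let $V$ be the set of points with $u<H$ that are not the endpoint of a tight path of length $k+1$. A tight edge that ends in $V$ also starts in $V$. Hence the tight edges in $V$ form an additive graph, and all its paths have length at most $k$. Ordered by reachability, it is a $(k,1)$-graph. If $D$ is a down-set for this order, then no tight edge enters $D$ from $T\setminus D$. As $u$ is integer-valued, $u+1_D$ is admissible, and the maximality of $u$ gives
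\begin{equation}\label{balanced}
r(D)-\xi|D|\leq|A\cap D|.
\end{equation}

We now show that $T\setminus V$ is small. For $0\leq s<H$, let $U_s$ be the set of points of $T$ lying above a point with $u\leq s$. By Lemma~\ref{lem: grid}\ref{grid b} and admissibility,
\begin{equation}\label{few}
|\{z\in U_s:u(z)>s+k\}|\leq\eta|T|.
\end{equation}
In particular, at most $H\eta|T|$ points are endpoints of tight paths of length $k+1$.

The set $S_s=\{u>s\}$ contains the down-set $T\setminus U_s$. So the hypothesis on $r$ gives
$$r(S_s)-|A\cap S_s|\leq\eta|T|+|S_s\cap U_s|.$$
Each point satisfies $s<u\leq s+k$ for at most $k$ values of $s$. By (\ref{few}), it follows that $\sum_s|S_s\cap U_s|\leq(k+H\eta)|T|$. Therefore
$$0\leq\Lambda(u)=\sum_{s=0}^{H-1}\big(r(S_s)-|A\cap S_s|-\xi|S_s|\big)\leq(2H\eta+k)|T|-\xi H\,|\{u=H\}|.$$
Together with (\ref{parameters}), these estimates give $|T\setminus V|\leq\epsilon|T|/2$.

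Let $F(x)$ be $Mx$ for $x\leq0$, $\min(Mx,\Phi(x))$ for $0\leq x\leq1$, and $1$ for $x\geq1$. This function is concave, non-decreasing and $M$-Lipschitz, and $\Phi-\epsilon/4\leq F\leq\Phi$ on $[0,1]$. By (\ref{balanced}) and Corollary~\ref{cor: variable},
$$|(A+jB)\cap T|\geq\sum_{x\in V}F(r(x)-\xi)\geq\sum_{x\in V}\Phi(r(x))-\frac\epsilon2|T|\geq\sum_{x\in T}\Phi(r(x))-\epsilon|T|.\qquad\blacksquare$$

\medskip
\textbf{Proof of Theorem~\ref{thm: asymptotic}:} We may assume $\dT(A)>0$. Let $0\leq\alpha'<\dT(A)$. By Lemma~\ref{lem: grid}\ref{grid a}, Proposition~\ref{prop: transfer} applies with $r\equiv\alpha'$ to all $(L,n)$-tableaux with $n$ large. Thus $\underline d_{\mathbf{Tab}(L)}(A+jB)\geq\Phi(\alpha')$ for every $L$. Now let $\alpha'\to\dT(A)$. $\blacksquare$

\medskip
\textbf{Proof of Corollary~\ref{cor: odds}:} By Theorems~\ref{thm: main} and~\ref{thm: asymptotic} and Lemma~\ref{lem: mobius}, we have $\gamma\geq R\alpha/(1+(R-1)\alpha)$ with $R=\big(\frac{k+1+j}{k+1-j}\big)^2$. This is (\ref{odds}). It also gives $\gamma-\alpha\geq(1-1/R)\alpha(1-\alpha)$. For $j=1$ we have
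$$1-\frac1R=\frac{4(k+1)}{(k+2)^2}\geq\frac4{k+4},$$
which proves (\ref{four}). The upper bound for $c_k$ is Example~\ref{eg: sharp}. $\blacksquare$

\section{Proof of Theorem~\ref{thm: planar}}\label{sec: planar}

Until the final step of this section, $T=\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$ is a box, $0<\alpha\leq1$, and $A\subset\bN^2$ satisfies
\begin{equation}\label{box density}
|A\cap T'|\geq\alpha|T'|\qquad\text{for every box }T'\subset T.
\end{equation}
Let $\rho$ be the layer function of $1_A$ on $T$. It is positive, since $0\in A$, but it may be smaller than $\alpha$ on part of $T$. The key point is that the gap between $N_s(r)$ and $r^{1-s}$ is large enough to compensate for this.

\begin{lemma}\label{lem: planar}
For every $0<s<1$ we have $\displaystyle\frac1{|T|}\sum_{z\in T}N_s(\rho(z))\geq\alpha^{1-s}$.
\end{lemma}

\textbf{Proof:} Write $p=1/(1-s)$ and $N=N_s$. Let $\mu(z)\geq0$ be the value for which equality holds in (\ref{holder}) at $r=\rho(z)$. Then $\mu$ is non-increasing in each coordinate and constant on each layer, so
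\begin{equation}\label{dual}
\sum_TN(\rho)=\sum_T\big(\mu1_A+c_s(\mu)\big).
\end{equation}
We shall use the weights
$$w_x=\int_{x/n}^{(x+1)/n}p(1-u)^{p-1}\,du\qquad(0\leq x<n).$$
They are positive and decreasing, and their sum is $1$.

\medskip
\underline{\textbf{Step 1:} Reduction to a single row.} For each row $y$, let $\nu_y\geq0$ be the least number such that the $x$ with $\mu(x,y)\leq\nu_yw_x$ have total weight at least $\alpha$. Then $\nu_y$ is non-increasing in $y$. We can choose $e(x,y)\in[0,1]$ equal to $1$ where $\mu<\nu_yw_x$, equal to $0$ where $\mu>\nu_yw_x$, and such that $\sum_xw_xe(x,y)=\alpha$ in every row. Since $(\mu-\nu_yw_x)(1_A-e)\geq0$ at each point,
$$\sum_T\mu1_A\geq\sum_T\mu e+\sum_{x,y}\nu_yw_x\big(1_A(x,y)-\alpha\big).$$
The function $\nu_yw_x$ is a non-negative linear combination of indicator functions of boxes. So the last sum is non-negative, by (\ref{box density}). In view of (\ref{dual}), it remains to prove that in each row
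\begin{equation}\label{row}
\frac1n\sum_x\big(\mu e+c_s(\mu)\big)\geq\alpha^{1/p}.
\end{equation}

\medskip
\underline{\textbf{Step 2:} The inequality in a row.} Apply Lemma~\ref{lem: layers} to $e$ on the row. The layers are consecutive intervals $I_1,\ldots,I_l$, on which $e$ has means $r_1\leq\cdots\leq r_l$. Put
$$\Delta_i=|I_i|/n,\qquad\ell_i=\sum_{h\geq i}\Delta_h,\qquad F_i=\sum_{h\geq i}\Delta_hN(r_h),$$
with $\ell_{l+1}=F_{l+1}=0$. The mean of $e$ on each initial segment of $I_i$ is at least $r_i$, and $\mu$ is non-increasing. So $\sum_{I_i}\mu e\geq r_i\sum_{I_i}\mu$ by partial summation. By (\ref{holder}), the left-hand side of (\ref{row}) is therefore at least $F_1$.

Let $\varphi(r)=N(r)^p=1-(1-r)^p$. The ratio
$$\frac{\varphi(r)}{r\varphi'(r)}=\int_0^1\left(\frac{1-ur}{1-r}\right)^{p-1}du$$
increases with $r$. It follows that $\varphi(ab)/\varphi(b)$ increases with $b$, and hence that $\varphi(ab)\leq\varphi(a)\varphi(b)$ for $a,b\in[0,1]$. Since $F_{i+1}\geq\ell_{i+1}N(r_i)$ and $u\mapsto u^p$ is convex, we get
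\begin{align*}
F_i^p-F_{i+1}^p&\geq N(r_i)^p\big(\ell_i^p-\ell_{i+1}^p\big)=\ell_i^p\,\varphi(r_i)\,\varphi(\Delta_i/\ell_i)\\
&\geq\ell_i^p\,\varphi(r_i\Delta_i/\ell_i)=\ell_i^p-(\ell_i-r_i\Delta_i)^p\geq\sum_{x\in I_i}w_xe(x,y).
\end{align*}
The last step holds because $p(1-u)^{p-1}$ is decreasing, so the sum can only grow if the mass of $e$ is packed at the left end of $I_i$. Summing over $i$ gives $F_1^p\geq\alpha$, which proves (\ref{row}). $\blacksquare$

\medskip

To pass from $k+1$ to $k$ we also need a crude pointwise bound.

\begin{lemma}\label{lem: pointwise}
We have $\rho\geq\max(\alpha^2/6,\ 4\alpha-3)$ on $T$.
\end{lemma}

\textbf{Proof:} The least value of $\rho$ is the density of $A$ in some tableau $D\subset T$. Here intervals denote sets of integers. For $x\geq1$, let $h(x)$ be the number of points of $D$ with first coordinate $x-1$. Given an integer $b\geq2$, define for $i\geq0$
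$$P_i=[0,b^i)\times[0,h(b^i)),\qquad P_i^+=T\cap\big([0,b^{i+1})\times[0,h(b^i))\big).$$
Let $P_0^-=P_0$, and for $i\geq1$ let $P_i^-$ be the part of $P_i$ with first coordinate at least $b^{i-1}$. The sets $P_i^-$ are disjoint subsets of $D$, and $|P_i\setminus P_i^-|\leq|P_i|/b$. The sets $P_i^+$ cover $D$, and $|P_i^+|\leq b|P_i|$.

Taking $b=\lceil2/\alpha\rceil\leq3/\alpha$ and using (\ref{box density}) gives
$$|A\cap D|\geq\Big(\alpha-\frac1b\Big)\sum_i|P_i|\geq\frac{\alpha}{2b}|D|\geq\frac{\alpha^2}{6}|D|.$$
Taking $b=2$ gives
$$|D\setminus A|\leq(1-\alpha)\sum_i|P_i^+|\leq4(1-\alpha)\sum_i|P_i^-|\leq4(1-\alpha)|D|.\qquad\blacksquare$$

\begin{prop}\label{prop: planar}
Let $j<k$, and let $I$ be the mean of $\Phi(\rho)$ on $T$. Then $I\geq\alpha^{1-t}$. For a suitable absolute constant $C$, we have $I\geq\alpha^{1-j/k}$ in each of the cases \ref{case a}, \ref{case b} and \ref{case c} of Theorem~\ref{thm: planar}.
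\end{prop}

\textbf{Proof:} The first assertion is immediate from Lemmas~\ref{lem: norm} and~\ref{lem: planar}. For the second, put $\tau=j/k$.

\medskip
\underline{\textbf{Case 1:} $\alpha>7/8$ or $1-t\leq\alpha^2/3$.} Here $\rho\geq(1-t)/2$, by Lemma~\ref{lem: pointwise}. With $R$ as in Lemma~\ref{lem: mobius}, we have
$$(R-1)\rho\geq\frac{2t}{1-t}=\frac{2j}{k+1-j}\geq\frac{j}{k-j}.$$
That lemma then gives
$$1-\Phi(\rho)\leq\frac{1-\rho}{1+(R-1)\rho}\leq(1-\tau)(1-\rho).$$
The mean of $\rho$ is at least $\alpha$, so $I\geq1-(1-\tau)(1-\alpha)\geq\alpha^{1-\tau}$.

\medskip
\underline{\textbf{Case 2:} $\alpha\leq7/8$ and $1-t>\alpha^2/3$.} We are in case \ref{case b} or \ref{case c}, so we may assume $k\geq3$. Let $s=\tau(1+1/k)$. Then $s<1$, $s\leq2\tau$, and $s=(1+\eta)t$ with $\eta\leq3/k$. By Lemmas~\ref{lem: norm} and~\ref{lem: planar},
$$I\geq\alpha^{1-s}-4\tau\exp\big(-k(1-s)^2/54\big).$$
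On the other hand,
$$\alpha^{1-s}-\alpha^{1-\tau}\geq\alpha(s-\tau)\log\frac1\alpha\geq\frac{\alpha\tau}{8k}.$$
Thus $I\geq\alpha^{1-\tau}$ provided that
$$\alpha\geq32k\exp\big(-k(1-s)^2/54\big).$$
In case \ref{case b} we have $1-s\geq1/3$. In case \ref{case c} we have $1-s\geq1-t-3/k\geq\alpha^2/4$. In both cases the last display holds if $C$ is large enough. $\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm: planar}:} Now let $A$, $B$ and $\alpha$ be as in the theorem. Take $\alpha'\in(\alpha/2,\alpha)$, with $\alpha'>7/8$ in case \ref{case a}. After enlarging $C$, we may assume that in cases \ref{case b} and \ref{case c} the corresponding hypothesis of Proposition~\ref{prop: planar} holds for $\alpha'$. For a suitable $n_0$, the set
$$A^+=A\cup\{(x,y)\in\bN^2:\min(x,y)<n_0\}$$
has density at least $\alpha'$ in every box.

Let $\epsilon>0$, and take $\eta$ from Proposition~\ref{prop: transfer} with $L=1$. Let $T$ be a box whose sides are sufficiently long, and let $\rho$ be the layer function of $1_{A^+}$ on $T$. For every tableau $D\subset T$,
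$$\rho(D)\leq|A^+\cap D|\leq|A\cap D|+\eta|T|.$$
By Proposition~\ref{prop: transfer}, the density of $A+jB$ in $T$ is at least the mean of $\Phi(\rho)$ minus $\epsilon$. We bound this mean by Proposition~\ref{prop: planar}, applied to $A^+$ and $\alpha'$. Letting $\epsilon\to0$ and $\alpha'\to\alpha$ proves (\ref{planar k+1}) and (\ref{planar k}). $\blacksquare$

\begin{remark}
Suppose that $kB$ contains the box $T$ and that $A$ satisfies (\ref{box density}). Then (\ref{layer bound}) and Proposition~\ref{prop: planar} apply directly to every box inside $T$. So (\ref{planar k+1}) and (\ref{planar k}) also hold, in the same ranges, for the finite density $\sigma_{N,M}$ of \cite[Question 7.2]{Bulinski}.
\end{remark}

\section{Further questions}\label{sec: questions}

Example~\ref{eg: sharp} shows that our bound is attained at the density $\alpha=(1-t)/2$ when $k+1-j$ is even. We do not know the truth at other densities. The simplest open case is the following.

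\begin{question}
Is there an interval of densities $\alpha$ around $\frac12$ on which every basis $B$ of order $k$ satisfies $\sigma(A+B)\geq\alpha+(1-o(1))/k$ as $k\to\infty$?
\end{question}

Two cases of Question~\ref{question} remain. The first is the passage from $k+1$ to $k$ for very sparse sets. By Remark~\ref{rem: compare}, this cannot be achieved with $\Phi_t$ alone.

\begin{question}
If $B\subset\bN^2$ is a basis of order $2$, is $\dR(A+B)\geq\dR(A)^{1/2}$ for every $A\subset\bN^2$?
\end{question}

The second concerns sets that are not bases. Step 4 of the proof of Theorem~\ref{thm: graph} uses the density of $kB$ on tableaux, and not only on boxes.

\begin{question}
Does the inequality of Question~\ref{question}, with $j/(k+1)$ in place of $j/k$, hold when $\dR(A)<\dR(kB)<1$?
\end{question}

\end{document}
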